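\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
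\DeclareMathOperator{\conv}{conv}

\title{On the threshold and the minimal density for universal rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is $d$-universally rigid if the edge lengths of each of its generic realizations in $\R^d$ determine that realization among realizations of all dimensions. We determine how sparse such graphs can be in two senses.

First, for every fixed $d$, the random graph process with high probability becomes $d$-universally rigid exactly when its minimum degree reaches $d+1$. This sharpens a theorem of Gabsdil, Hirschi and Portier for $d=1$ and answers a question of Criscitiello. The result holds up to dimension $c\log n/\log\log n$, which is optimal up to the constant. We also give explicit $d$-universally rigid graphs of bounded degree and arbitrarily large girth. Second, every 1-universally rigid graph on $n$ vertices is rigid in the plane, and so has at least $2n-3$ edges. This bound is tight and answers a question of Jord\'an and Nguyen.
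\end{abstract}

\maketitle

\section{Introduction}

A \emph{$d$-dimensional framework} $(G,\Phi)$ is a graph $G=(V,E)$ together with a map $\Phi\colon V\to\R^d$. Frameworks of the same graph, possibly of different dimensions, are \emph{equivalent} if they give the same length to every edge, and \emph{congruent} if they give the same distance to every pair of vertices. A framework is \emph{universally rigid} if all frameworks equivalent to it are congruent to it. Requiring this only of equivalent frameworks in the same dimension gives the weaker notion of \emph{global rigidity}.

A framework is \emph{generic} if its coordinates are algebraically independent over $\mathbb{Q}$, and a graph is \emph{$d$-universally rigid} if each of its generic $d$-dimensional frameworks is universally rigid. Our positive results only need \emph{general position}, meaning that any $d+1$ or fewer of the points are affinely independent. For $d=1$ this says that $\Phi$ is injective. Following Gabsdil, Hirschi and Portier \cite{GHP}, we study universal rigidity for random graphs, for graphs of high girth and for graphs with few edges.

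\medskip
We begin with the random graph process, in which the edges of $K_n$ are added one by one in a uniformly random order. Let $\tau_k$ be the first step at which the minimum degree is $k$. Lew, Nevo, Peled and Raz \cite{LNPR} showed that, for fixed $d$, generic global rigidity in $\R^d$ appears at step $\tau_{d+1}$ with high probability (w.h.p.). Montgomery, Nenadov, Portier and Szab\'o \cite{MNPS} proved a version for all injective frameworks on the line.

Criscitiello \cite{Cri} asked for the threshold for $d$-universal rigidity. For $d=1$, it is shown in \cite{GHP} that $G(n,p)$ has this property w.h.p.\ when $p\ge C\log n\log\log n/n$. For $d\ge2$, the best upper bound on the threshold recorded there is $O_d(n^{-1/\eta(d)})$, where $\eta(d)=\frac{d+4}{2}-\frac1{d+1}$. We determine the hitting time in every fixed dimension.

\begin{theorem}\label{thm:hitting}
There is an absolute constant $c>0$ such that w.h.p.\ the following holds for all $1\le d\le c\log n/\log\log n$. The random graph process becomes $d$-universally rigid exactly at step $\tau_{d+1}$, and at that step all its $d$-dimensional frameworks in general position are universally rigid.
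\end{theorem}

For fixed $d$, the sharp threshold is therefore $p=(\log n+d\log\log n)/n$. In large dimensions the chromatic number is a second obstruction. Up to a constant factor there is no other one.

\begin{theorem}\label{thm:alld}
There are absolute constants $c,C>0$ such that, for $\log n/n\le p\le1/2$, the graph $G\sim G(n,p)$ w.h.p.\ satisfies the following for all $d\ge1$.
\begin{enumerate}
\item If $d\le c\,np/\log(np)$ and $G$ has minimum degree at least $d+1$, then every $d$-dimensional framework of $G$ in general position is universally rigid.
\item If $d\ge C\,np/\log(np)$, then $G$ is not $d$-universally rigid.
\end{enumerate}
\end{theorem}

Part (2) shows that the range of $d$ in Theorem~\ref{thm:hitting} is optimal up to the constant. Both theorems rest on a statement about arbitrary point sets. Two vertices are \emph{universally linked} in a framework if their distance is the same in all equivalent frameworks. A set of vertices is \emph{linked} if all its pairs are universally linked.

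\begin{theorem}\label{thm:almost}
Let $2/n\le p\le1/2$ and $G\sim G(n,p)$. Then w.h.p., for every $d\ge1$, every $d$-dimensional framework of $G$ has a linked set of at least $n-10^6d\log(np)/p$ vertices.
\end{theorem}

Gir\~ao, Illingworth, Michel, Powierski and Scott \cite{GIMPS} asked for which $p$ a positive fraction of a point set in $\R^d$ can be reconstructed from the distances along $G(n,p)$. They found the threshold $1/n$ for $d=1$, and Barnes, Petr, Portier, Randall Shaw and Sergeev \cite{BPPRS} proved the upper bound $n^{-1/\eta(d)+o(1)}$ in general. By Theorem~\ref{thm:almost}, the threshold is $1/n$ for every fixed $d$.

Dantas e Moura, Jord\'an and Silverman \cite{DJS} asked for universally rigid graphs of large girth. Their existence for $d=1$ was proved in \cite{GHP}, where explicit examples were left open. Recall that an \emph{$(n,D,\lambda)$-graph} is a $D$-regular graph on $n$ vertices whose adjacency eigenvalues, other than the first, have absolute value at most $\lambda$.

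\begin{theorem}\label{thm:expander}
Let $G$ be an $(n,D,\lambda)$-graph with $D\ge1$ and $D\ge4(d+1)\lambda$. Then every $d$-dimensional framework of $G$ in general position is universally rigid. In particular, for each $d$ there are explicit $d$-universally rigid graphs of bounded degree and arbitrarily large girth.
\end{theorem}

The factor $4(d+1)$ cannot be lowered to $d$, as balanced complete $(d+1)$-partite graphs show (see Lemma~\ref{lem:obstructions}). For ordinary rigidity, by contrast, a large constant ratio $D/\lambda$ suffices up to dimension $\Omega(D)$, as shown by Krivelevich, Lew and Michaeli \cite{KLM}.

\medskip
We now turn to the number of edges. Starting from an edge and repeatedly adding vertices of degree two gives 1-universally rigid graphs with $|E|=2|V|-3$. Jord\'an and Nguyen asked whether one can do better.

\begin{question}[{\cite[Question 3.6]{JN}}]
Does every 1-universally rigid graph satisfy $|E|\ge2|V|-3$?
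\end{question}

They also suggested that such graphs are \emph{rigid in $\R^2$}, meaning that their generic planar frameworks have no non-trivial continuous motion preserving the edge lengths. The bound $|E|\ge\frac32|V|$ for $|V|\ge6$ was proved in \cite{DJS}, and improved to $|E|\ge(\frac32+\frac1{26})|V|$ for $|V|\ge7$ in \cite{GHP}. We settle both questions.

\begin{theorem}\label{thm:density}
Every 1-universally rigid graph $G=(V,E)$ is rigid in $\R^2$. In particular,
\[|E|\ge2|V|-3.\]
\end{theorem}

\subsection*{Paper organization.}
Section~\ref{sec:prelim} collects standard facts. Theorems~\ref{thm:hitting}--\ref{thm:expander} are proved in Section~\ref{sec:random}, and Theorem~\ref{thm:density} is proved in Section~\ref{sec:density}. These two sections are independent. Section~\ref{sec:open} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation.}
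We write $\delta(G)$ and $\chi(G)$ for the minimum degree and the chromatic number, $\one_i$ for a standard basis vector, and $\circ$ for the entrywise product of matrices. Logarithms are natural.

\subsection*{Some results on universal rigidity.}
The following two lemmas are elementary, and we include their proofs for completeness.

\begin{lemma}\label{lem:absorb}
Let $(G,\Phi)$ be a $d$-dimensional framework in general position with a linked set that misses at most $a$ vertices. Suppose that every non-empty set $A$ with $|A|\le a$ contains a vertex with at least $d+1$ neighbours outside $A$. Then $(G,\Phi)$ is universally rigid.
\end{lemma}

\begin{proof}
Let $W$ be a largest linked set. If $W\ne V$, then some $v\notin W$ has $d+1$ neighbours in $W$. Let $\Psi$ be equivalent to $\Phi$. After an isometry, $\Psi=\Phi$ on $W$. Subtracting from each other the squared distances of $\Psi(v)$ to these $d+1$ affinely independent points shows that its orthogonal projection to $\R^d$ is $\Phi(v)$. Any one of the distances then gives $\Psi(v)=\Phi(v)$. So $W\cup\{v\}$ is linked, a contradiction.
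\end{proof}

\begin{lemma}\label{lem:obstructions}
A graph $G$ on $n$ vertices is not $d$-universally rigid if $\delta(G)\le d\le n-2$, or if $G$ is not complete and $\chi(G)\le d+1$.
\end{lemma}

\begin{proof}
In the first case, reflect a vertex of degree at most $d$ in a hyperplane spanned by $d$ other vertices that include its neighbours. In the second case, take a generic framework that places the colour classes very near distinct vertices of a regular unit simplex in $\R^d$. All edge lengths are then close to $1$. Any $\binom n2$ numbers close enough to $1$ are the edge lengths of a simplex in $\R^{n-1}$, so no non-adjacent pair is universally linked.
\end{proof}

\subsection*{Other tools.}
By the theorem of Lov\'asz and Yemini \cite{LY}, a graph with $|V|\ge2$ is rigid in $\R^2$ if and only if
\begin{equation}\label{eq:LY}
\sum_{B\in\cB}(2|B|-3)\ge2|V|-3
\end{equation}
for every family $\cB$ of vertex sets of size at least two such that each edge lies in a member of $\cB$.

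Grothendieck's inequality, with Krivine's bound $K_G<2$ \cite{Kri}, says that if $a_1,\dots,a_s,b_1,\dots,b_s$ are unit vectors, then
\begin{equation}\label{eq:groth}
\tfrac12(a_i\cdot b_j)_{i,j}\in\conv\{xy^T: x,y\in\{\pm1\}^s\}.
\end{equation}
For a binomial variable $Z$ of mean $\mu$ we use the Chernoff bounds (see \cite[Theorem 2.1]{JLR})
\begin{equation}\label{eq:chernoff}
\PP(Z\ge k)\le(e\mu/k)^k\quad(k\ge\mu),\qquad \PP(Z\le k)\le e^{-\mu}(e\mu/k)^k\quad(0<k\le\mu).
\end{equation}
Finally, $\chi(G(n,p))=O(np/\log(np))$ w.h.p.\ when $np\to\infty$ and $p\le1/2$, by \cite{Bol,Luc}.

\section{Universal rigidity of random graphs in $\R^d$}\label{sec:random}

As in \cite{GHP,LNPR,MNPS}, we find a large linked set and then absorb the other vertices. The difference lies in the first step. The changes in squared distances between a $d$-dimensional framework and an equivalent one form a matrix that vanishes on the edges and has at most $d+1$ positive eigenvalues. If its support contains a large matching, we can turn it into a matrix that has a bounded factorization and a large Frobenius norm. Such a matrix cannot vanish on a pseudorandom graph.

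The normalisation is a relative of Forster's \cite{For}. Matrix scaling was applied to eigenvalue counts by Kwan and Wigderson \cite{KW}. The closest earlier argument is that of Chen and Zhang \cite{CZ}, who combine a normalisation of this kind with a Frobenius norm bound to show that weighted adjacency matrices of $G(n,1/2)$ have $\Omega(n/\log n)$ non-negative eigenvalues. Our matrices may have a large kernel, and this is why matchings enter.

\begin{lemma}\label{lem:balance}
Let $(G,\Phi)$ be any $d$-dimensional framework. There are a set $S\subseteq V$ such that $V\setminus S$ is linked, and positive semidefinite matrices $P,N$ indexed by $S$, such that
\[
P_{vv}=N_{vv}=1\ \ (v\in S),\qquad P_{uv}=N_{uv}\ \ (uv\in E(G[S])),\qquad PN=0,\qquad \rank P\le d+1.
\]
Consequently $Y=P-N$ satisfies
\begin{equation}\label{eq:energy}
\tr Y^2\ge\tr(YP)\ge|S|^2/(d+1).
\end{equation}
\end{lemma}

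\begin{proof}
Let $M$ be a maximal matching of pairs that are not universally linked, and let $S$ be its vertex set. Then $V\setminus S$ is linked, and we may assume $S\ne\emptyset$. For $\Psi$ equivalent to $\Phi$, define
\[X^\Psi_{uv}=\|\Psi(u)-\Psi(v)\|^2-\|\Phi(u)-\Phi(v)\|^2\qquad(u,v\in S).\]
For each $e\in M$ choose an equivalent $\Psi_e$ that changes the length of $e$. For positive weights $t_e$ with sum $1$, the direct sum $\Psi=(\sqrt{t_e}\,\Psi_e)_{e\in M}$ is equivalent to $\Phi$, and $X^\Psi=\sum_e t_eX^{\Psi_e}$. For almost all weights, $X=X^\Psi$ is non-zero on every pair of $M$. If $\sum_vx_v=0$ and $\sum_vx_v\Phi(v)=0$, then $x^TXx=-2\|\sum_vx_v\Psi(v)\|^2\le0$. Hence $X$ has at most $d+1$ positive eigenvalues.

Let $\mathcal{Y}$ be the set of symmetric matrices $Y$ indexed by $S$ that vanish on the diagonal and on the edges, have at most $d+1$ positive eigenvalues, and satisfy $\prod_{uv\in M}|Y_{uv}|=1$. It is closed and contains a multiple of $X$. Choose $Y\in\mathcal{Y}$ of minimum trace norm $\|Y\|_*$. Write $Y=P-N$ with $P,N$ positive semidefinite and $PN=0$, so that $\rank P\le d+1$.

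Put $a_v=P_{vv}=N_{vv}$. These numbers are positive, since no row of $Y$ is zero. Let $a$ be their geometric mean, and let $\Delta$ be the diagonal matrix with entries $\sqrt{a/a_v}$. As $\det\Delta=1$ and $M$ is a perfect matching of $S$, we have $\Delta Y\Delta\in\mathcal{Y}$. Thus
\[2\sum_{v\in S}a_v=\|Y\|_*\le\|\Delta Y\Delta\|_*\le\tr(\Delta P\Delta)+\tr(\Delta N\Delta)=2|S|a.\]
By the equality case of the AM--GM inequality all $a_v$ equal $a$, and we divide $P$ and $N$ by $a$. Finally, $\tr Y^2\ge\tr P^2=\tr(YP)$ and $\tr P^2\ge(\tr P)^2/\rank P$.
\end{proof}

This is already enough for expanders. The estimate below is in the spirit of deterministic matrix completion \cite{HSS}.

\begin{proof}[Proof of Theorem~\ref{thm:expander}]
Take $S,P,N,Y$ from Lemma~\ref{lem:balance} and put $s=|S|$. Let $A$ be the adjacency matrix of $G$. The matrix $(D/n-A_{uv})_{u,v\in S}$ has operator norm at most $\lambda$. By the Schur product theorem, $P\circ P$ and $N\circ P$ are positive semidefinite, and both have trace $s$. Since $A_{uv}Y_{uv}=0$ for all $u,v$, we get from \eqref{eq:energy} that
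\[\frac Dn\cdot\frac{s^2}{d+1}\le\sum_{u,v\in S}\Big(\frac Dn-A_{uv}\Big)(P\circ P-N\circ P)_{uv}\le2\lambda s.\]
Hence $s\le n/2$. Every set $U$ with $|U|\le n/2$ sends at least $(D-\lambda)|U|/2$ edges to its complement \cite{AM}. As $G$ has an edge, $\lambda\ge1$, so $(D-\lambda)/2\ge d+1$ and Lemma~\ref{lem:absorb} applies.

For the last assertion, fix a prime $a\equiv1\pmod4$ with $a\ge64(d+1)^2$. For every large prime $b\equiv1\pmod{4a}$, the Ramanujan graph $X^{a,b}$ of Lubotzky, Phillips and Sarnak \cite{LPS} is $(a+1)$-regular, has $\lambda\le2\sqrt a$, and has girth at least $2\log_ab$.
\end{proof}

For random graphs, eigenvalues only reach dimensions of order $\sqrt{np}$. To reach $np/\log(np)$ we use a sampling lemma. Its proof combines the usual symmetrisation with one entropy potential that pays for corrections at all scales. This device was used by Burstein, Iosevich and Krause \cite{BIK} for restricted isometries. We prove the version that we need.

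\begin{lemma}\label{lem:sampling}
Let $L\ge1$ be an integer, $\Lambda\ge1$ and $0<p\le1/2$. Let $I$ be a set with $p|I|\le Le^\Lambda$, and let $\cA\subseteq[-1,1]^I$ with $|\cA|\le e^L$. Let $I_p$ contain each element of $I$ independently with probability $p$. With probability at least $1-e^{-L\Lambda}$, every $f\in\conv\cA$ that vanishes on $I_p$ satisfies
\[p\sum_{i\in I}f(i)^2\le2500L\Lambda.\]
\end{lemma}

\begin{proof}
Generate $I_p$ as a uniformly random subset of $J=I_{2p}$. Let $\mathcal{E}$ be the event that the conclusion fails. Let $\mathcal{E}'$ be the event that some $f\in\conv\cA$ vanishes on $I_p$ and has $\sum_{i\in J}f(i)^2>1250L\Lambda$. Given $I_p$, the other elements lie in $J$ independently with probability at least $p$. For a fixed witness $f$ of $\mathcal{E}$, the sum over $J$ thus has conditional mean above $2500L\Lambda$ and variance at most its mean. Chebyshev's inequality gives $\PP(\mathcal{E})\le2\PP(\mathcal{E}')$. By \eqref{eq:chernoff}, $\PP(|J|>Le^{5\Lambda})\le e^{-6L\Lambda}$. So it suffices to fix $J$ with $|J|\le Le^{5\Lambda}$ and show that $\PP(\mathcal{E}'\mid J)\le2e^{-6L\Lambda}$.

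Restrict all functions to $J$ and put $h=\lceil4\Lambda\rceil$. For $\theta\in\R^J$ and $1\le j\le h$, let
\[g_\theta=\frac{\sum_{a\in\cA}e^{\theta\cdot a}\,a}{\sum_{a\in\cA}e^{\theta\cdot a}},\qquad F(\theta,j)=\{i\in J:|g_\theta(i)|>2^{-j}\}.\]
For $K\ge L$, let $\cF_K$ consist of the sets $F(\theta,j)$ where $\theta$ is a sum of at most $K$ vectors of the form $\pm2^{-l}\one_i$ with $1\le l\le h$. Then
\[|\cF_K|\le h\binom{2h|J|+K}{K}\le h\big(e+2ehe^{5\Lambda}\big)^K\le e^{11\Lambda K}.\]
A set $F\subseteq J$ misses $I_p$ with probability $2^{-|F|}$. Hence, except with probability at most $\sum_{K\ge L}e^{11\Lambda K}2^{-25\Lambda K}\le2e^{-6L\Lambda}$,
\begin{equation}\label{eq:hit}
\text{for all $K\ge L$, every $F\in\cF_K$ that misses $I_p$ has $|F|<25\Lambda K$.}
\end{equation}

Assume \eqref{eq:hit}, and let $f\in\conv\cA$ vanish on $I_p$. The potential $\psi(\theta)=\log\sum_{a\in\cA}e^{\theta\cdot a}-\theta\cdot f$ is non-negative, and $\psi(0)\le L$. Moreover $\partial_i\psi=g_\theta(i)-f(i)$, and $\partial_i^2\psi\le1$ since it is the variance of a variable in $[-1,1]$. Start at $\theta=0$ and run stages $j=1,\dots,h$. In stage $j$, while some $i$ has $|g_\theta(i)-f(i)|>2^{-j}$, move $\theta_i$ by $2^{-j}$ against the sign of $\partial_i\psi$. Each move lowers $\psi$ by at least $4^{-j}/2$. So the numbers $k_j$ of moves satisfy $\sum_j4^{-j}k_j\le2L$, and $K_j=L+k_1+\dots+k_j$ satisfies $\sum_j4^{-j}K_j\le3L$.

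Let $F_j\in\cF_{K_j}$ be the set $F(\theta,j)$ at the end of stage $j$. It contains every $i$ with $|f(i)|>2^{1-j}$, and no $i$ with $f(i)=0$. Thus $|F_j|<25\Lambda K_j$ by \eqref{eq:hit}, and
\[\sum_{i\in J}f(i)^2\le4^{1-h}|J|+16\sum_{j=1}^h4^{-j}|F_j|\le4L+1200L\Lambda.\]
Hence $\mathcal{E}'$ does not occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Put $\Lambda=\log(enp)\le3\log(np)$. For each vertex set $S$ of size $s\ge1/p$, apply Lemma~\ref{lem:sampling} with $L=2s$, with $I$ the set of pairs $u<v$ in $S$, and with $\cA$ the set of functions $(u,v)\mapsto x_uy_v$ for $x,y\in\{\pm1\}^S$. Since $\binom ns\le e^{s\Lambda}$, the probability that the conclusion fails for some $S$ is at most $\sum_{s\ge1/p}(enp)^{-s}=o(1)$.

Suppose that it fails for no $S$. Given a $d$-dimensional framework, take $S$ and $Y=P-N$ from Lemma~\ref{lem:balance}. We may assume $s=|S|\ge1/p$. If $P$ and $N$ are the Gram matrices of unit vectors $a_v$ and $b_v$, then $Y_{uv}=(a_u,b_u)\cdot(a_v,-b_v)$. By \eqref{eq:groth}, $Y/4$ defines an element of $\conv\cA$, and it vanishes on the edges of $G[S]$. With \eqref{eq:energy} we obtain
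\[\frac{ps^2}{32(d+1)}\le p\sum_{u<v}(Y_{uv}/4)^2\le5000s\Lambda.\]
Therefore $s\le10^6d\log(np)/p$.
\end{proof}

It remains to check the hypothesis of Lemma~\ref{lem:absorb}, which is routine. Give the edges of $K_n$ independent uniform labels in $[0,1]$, and let $G_p$ consist of those with label at most $p$. Adding the edges in the order of their labels yields the random graph process.

\begin{lemma}\label{lem:expansion}
Let $\log n/n\le p\le1/2$. Then w.h.p.\ $\delta(G_{2p})\ge np/50$, and every graph $G$ with $G_p\subseteq G\subseteq G_{2p}$ has the following property. Each non-empty set $A$ with $|A|\le10^{-6}n$ contains a vertex with at least $\min\{\delta(G),np/300\}$ neighbours outside $A$.
\end{lemma}

\begin{proof}
By \eqref{eq:chernoff}, $\PP(\operatorname{Bin}(n-3,p)\le np/100)\le e^{-0.9np}$ for large $n$. The same bound with $2p$ in place of $p$ gives the first assertion. Call a vertex \emph{small} if its degree in $G_p$ is below $np/100$. The expected number of pairs of small vertices at distance at most two in $G_{2p}$ is at most $n^2(2p+4np^2)e^{-1.8np}=o(1)$. The expected number of non-empty sets of size $a\le10^{-6}n$ that span at least $npa/400$ edges of $G_p$ is at most
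\[\sum_a\Big[\frac{en}{a}\Big(\frac{200ea}{n}\Big)^{np/400}\Big]^a\le\sum_a\Big[e\Big(\frac an\Big)^{np/800-1}\Big]^a=o(1).\]
Assume that there are no such pairs or sets. If all vertices of $A$ are small, then $A$ is independent in $G$ and any of its vertices will do. Otherwise, let $A'$ be the set of vertices of $A$ that are not small. Some $v\in A'$ has fewer than $np/200$ neighbours in $G_p[A']$. As $v$ has at most one small neighbour, it has at least $np/200-1\ge np/300$ neighbours outside $A$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:hitting} and~\ref{thm:alld}]
Let $c=10^{-12}$ and $1\le d\le c\,np/\log(np)$. Assume the conclusions of Theorem~\ref{thm:almost} for $G_p$ and of Lemma~\ref{lem:expansion}. Let $G_p\subseteq G\subseteq G_{2p}$ with $\delta(G)\ge d+1$. Every $d$-dimensional framework of $G$ has a linked set missing at most $10^{-6}n$ vertices, and $d+1\le np/300$. By Lemma~\ref{lem:absorb}, those in general position are universally rigid. Taking $G=G_p$ proves Theorem~\ref{thm:alld}(1). Part (2) follows from Lemma~\ref{lem:obstructions} and the bound on $\chi(G(n,p))$.

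Now let $p=\log n/n$. It is classical that $\delta(G_p)\le1$ w.h.p., and we have $\delta(G_{2p})\ge d+1$. So the graph at step $\tau_{d+1}$ lies between $G_p$ and $G_{2p}$, and the previous paragraph applies to it. No earlier graph is $d$-universally rigid, by Lemma~\ref{lem:obstructions}.
\end{proof}

For all $d\le\log n/100$, the graph at step $\tau_{d+1}$ is w.h.p.\ still contained in $G_{2\log n/n}$. By Theorem~\ref{thm:alld}(2), the hitting time statement therefore fails when $2C\log n/\log\log n\le d\le\log n/100$.

\section{The minimal density of universally rigid graphs in $\R$}\label{sec:density}

In this section we prove Theorem~\ref{thm:density}. Fix $n\ge2$, and equip $\M=\R^2\oplus\R^{n+2}$ with the form
\[\ip{(u,q)}{(u',q')}=q\cdot q'-u\cdot u'.\]
A \emph{null vector} is a non-zero $z$ with $\ip zz=0$. For null vectors of the form $z_v=(1,\Phi(v),q_v)$, we have
\begin{equation}\label{eq:distance}
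\|q_u-q_v\|^2-|\Phi(u)-\Phi(v)|^2=-2\ip{z_u}{z_v}.
\end{equation}
So we look for null vectors that are orthogonal along the edges but not for all pairs. The solution must also survive perturbation, so that $\Phi$ can be made generic.

Here is the plan. We cover a graph that is not rigid in $\R^2$ by sets called bodies, and keep each body collinear. We then argue by induction, either contracting part of a body or, as in Henneberg's construction, deleting a vertex of degree at most three. Both steps can create new rigid parts, which have to be opened up again afterwards. To make this possible, we prove that the configuration on every body can be prescribed up to a projective transformation.

\subsection*{Systems and models.}
A \emph{system} $(V,\cB)$ consists of a set $V$ of at most $n$ vertices and a family $\cB$ of subsets of size at least two, called \emph{bodies}. For $\cF\subseteq\cB$, let $V(\cF)$ be the union of $\cF$ and let $\rho(\cF)=\sum_{B\in\cF}(2|B|-3)$. The system is \emph{sparse} if
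\[\rho(\cF)\le2|V(\cF)|-4\qquad\text{whenever }|\cF|\ge2.\]
In a sparse system two bodies share at most one vertex, and there is no \emph{triangle}, that is, no three bodies meeting pairwise in three distinct vertices. A graph is a system whose bodies are its edges. It is sparse if and only if every set of $k\ge3$ vertices spans at most $2k-4$ edges.

A \emph{null plane} is a 2-dimensional subspace of $\M$ on which the form vanishes. The null planes are the graphs of the linear isometric embeddings $\R^2\to\R^{n+2}$. Hence they form a connected set, and each inherits an orientation from $\R^2$. A \emph{similarity} is a linear map of $\M$ that multiplies the form by a positive constant. By connectedness, it preserves the orientations of all null planes or of none. Let $\Gamma$ be the group of similarities that preserve them. Its Lie algebra $\mathfrak g$ is spanned by the skew maps and the identity. We use three facts.
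\begin{enumerate}
\item[(F1)] If the Gram matrices of two linearly independent tuples differ by a positive factor, then a similarity maps one tuple to the other.
\item[(F2)] For each basis $e_1,e_2$ of a null plane there is a basis $f_1,f_2$ of a null plane with $\ip{e_i}{f_j}=-\delta_{ij}$. The orthogonal complement $\M_0$ of these four vectors is positive definite of dimension $n$.
\item[(F3)] If $(z,t)$ and $(z,r)$ are positive bases of distinct null planes, then $\ip tr<0$.
\end{enumerate}
The first two are Witt's theorem and a standard consequence. For (F3), add multiples of $z$ to $t$ and $r$ so that their $\R^2$-components are orthogonal to that of $z$. These two components then point the same way, and the Cauchy--Schwarz inequality applies.

A \emph{model} of a system assigns a null vector $z_v$ to each vertex so that, for each body $B$, the vectors $z_v$ with $v\in B$ are pairwise independent and span a null plane $L_B$. A \emph{shape} on $B$ is a family of pairwise independent vectors $u_v\in\R^2$, $v\in B$. The model \emph{has this shape} if there is an orientation-preserving isomorphism $\ell\colon\R^2\to L_B$ with $\ell(u_v)\in\R z_v$ for all $v\in B$. This is no restriction when $|B|=2$.

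As in projective statics \cite{CW}, a \emph{stress} is a family of bivectors $\omega_{B,v}\in z_v\wedge\M$, for $v\in B\in\cB$, with
\[\sum_{v\in B}\omega_{B,v}=0\quad(B\in\cB),\qquad\sum_{B\ni v}\omega_{B,v}=0\quad(v\in V).\]
The stresses are exactly the linear functionals that annihilate the image of
\begin{equation}\label{eq:linear}
\mathfrak g^{\cB}\times\prod_{v\in V}z_v^\perp\to\prod_{v\in B\in\cB}z_v^\perp,\qquad\big((A_B),(\dot z_v)\big)\mapsto(A_Bz_v-\dot z_v).
\end{equation}
Indeed, a functional $\ip{F}{\cdot}$ on $z_v^\perp$ corresponds to $z_v\wedge F$. The variables $\dot z_v$ give the vertex equations and the skew maps give the body equations. The identity gives nothing more, since it acts on $L_B$ like a skew map.

A model is \emph{stress-free} if its only stress is zero. It is \emph{good} if moreover $\ip{z_u}{z_v}\ne0$ for all distinct $u,v$ that lie in no common body. No two vectors of a good model are parallel. These properties and all shapes are preserved by $\Gamma$ and by rescaling individual vectors.

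\begin{proposition}\label{prop:model}
Every sparse system has a good model with arbitrarily prescribed shapes on all its bodies.
\end{proposition}

We first record what this means for graphs. Call a symmetric matrix \emph{admissible} for a graph if it vanishes on the diagonal and on the edges, and has at most two non-positive eigenvalues.

\begin{lemma}\label{lem:graphs}
Let $G$ be a graph on at most $n$ vertices.
\begin{enumerate}
\item The Gram matrix of a stress-free model of $G$ is a limit of admissible matrices.
\item Every admissible matrix is the Gram matrix of a model with linearly independent vectors. Every such model is stress-free.
\item If $G$ has a stress-free model, then it has a good model.
\end{enumerate}
\end{lemma}

\begin{proof}
On an edge $uv$, a stress is a multiple of $z_u\wedge z_v$. So a stress amounts to numbers $\omega_{uv}=\omega_{vu}$ on the edges with
\begin{equation}\label{eq:graphstress}
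\sum_{u:\,uv\in E}\omega_{uv}z_u\in\R z_v\qquad(v\in V).
\end{equation}
If there is no non-zero stress, then the map that sends a point of $\M^V$ to the diagonal and edge entries of its Gram matrix is a submersion at $z$. For small $\eps>0$ there is thus a nearby Gram matrix $X'$ with diagonal $-\eps$ and zeros on the edges. It has at most two negative eigenvalues, so $X'+\eps I$ is admissible. This proves (1).

A symmetric bilinear form of dimension at most $n$ with at most two non-positive eigenvalues embeds in $\M$. Together with \eqref{eq:graphstress}, this gives (2). For (3), perturb an admissible matrix so that its entries at non-adjacent pairs are non-zero, and apply (2).
\end{proof}

\subsection*{Gluing.}
The next lemma replaces some bodies by configurations close to them. Let $z$ be a stress-free model of a system $\cH$. Let $R_0,\dots,R_m$, with $m\ge0$, be bodies that contain a vertex $s$ and are otherwise disjoint, such that $L_{R_i}\ne L_{R_0}$ for $i\ge1$. Let $\cO$ be the family of the other bodies.

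Form a system $\cG$ by replacing $s$ with a set $S$, and each $R_i$ with a family $\cK_i$ of subsets of $R_i^+=S\cup(R_i\setminus\{s\})$. We assume that $S=\{s\}$ or that no body of $\cO$ contains $s$. Put $z_x=z_s$ for $x\in S$.

\begin{lemma}\label{lem:glue}
Let $z^\eps$ be models of the system $(\bigcup_iR_i^+,\bigcup_i\cK_i)$ with $z^\eps\to z$ as $\eps\to0$. If $m\ge1$, assume that $z^\eps_x\in L_{R_0}$ for all $x\in S$. Then for small $\eps$ there are models $\hat z^\eps\to z$ of $\cG$ with the following properties. On each $R_i^+$, the model $\hat z^\eps$ is a $\Gamma$-image of $z^\eps$. On each body of $\cO$ it is a $\Gamma$-image of $z$. Every stress of $\hat z^\eps$ vanishes on $\cO$.
\end{lemma}

\begin{proof}
The unknowns are elements $\gamma_0,\dots,\gamma_m\in\Gamma$ that agree on $L_{R_0}$, elements $g_B\in\Gamma$ for $B\in\cO$, and null vectors $\hat z_v$ for $v\notin\bigcup_iR_i^+$. They range over a manifold. Put $\hat z_v=\gamma_iz^\eps_v$ for $v\in R_i^+$, which is consistent on $S$. We have to solve
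\begin{equation}\label{eq:glue}
g_Bz_v=\hat z_v\qquad(v\in B\in\cO).
\end{equation}
These are equations in the manifold of null vectors, whose tangent space at $z_v$ is $z_v^\perp$. With $z$ in place of $z^\eps$, they are solved by taking all group elements to be the identity and $\hat z=z$.

We claim that the linearisation at this solution is surjective. Since \eqref{eq:linear} is surjective for $\cH$, any values on $\cO$ are attained by some $(A_B),(\dot z_v)$ with $A_{R_i}z_v=\dot z_v$ for all $i$ and $v\in R_i$. It remains to find, for $i\ge1$, an element of $\mathfrak g$ that agrees with $A_{R_0}$ on $L_{R_0}$ and with $A_{R_i}$ on $L_{R_i}$. The two maps agree on $z_s$, so they define a linear map $A$ on $U=L_{R_0}+L_{R_i}$. The symmetric forms on $U$ that vanish on both planes form a one-dimensional space, which is spanned by $\ip\cdot\cdot$ by (F3). Hence $\ip{Ax}y+\ip x{Ay}=2\tau\ip xy$ on $U$ for some $\tau$. The form $\ip{Ax-\tau x}{y}$ on $U\times\M$ is skew on $U\times U$, so it extends to a skew form on $\M$. Thus $A$ extends to an element of $\mathfrak g$, and the claim follows.

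By the implicit function theorem, \eqref{eq:glue} has solutions for small $\eps$ that tend to the initial one, and the linearisation at them is still surjective. Varying the unknowns moves every body of $\cK_i$ by the group element $\gamma_i$. So the image of \eqref{eq:linear} for $\hat z^\eps$ contains vectors that are zero on $\bigcup_i\cK_i$ and arbitrary on $\cO$. Every stress annihilates these vectors, and hence vanishes on $\cO$.
\end{proof}

\subsection*{Contracting part of a body.}
Let $\cG=(V,\cB)$ be sparse. Fix $B\in\cB$, a set $S\subseteq B$ with $|S|\ge2$, and $t\in B\setminus S$. For non-empty $\cF\subseteq\cB\setminus\{B\}$ put
\[Y(\cF)=V(\cF)\setminus B,\qquad h(\cF)=2|Y(\cF)|-\rho(\cF).\]
Sparsity of $\cF\cup\{B\}$ gives $h(\cF)\ge1$. Call $\cF$ a \emph{limb} if $h(\cF)=1$ and $V(\cF)\cap B\subseteq S$. Every limb meets $S$, since otherwise $h(\cF)\ge3$. Every body other than $B$ that meets $S$ forms a limb on its own. If $\cF,\cF'$ are limbs with $Y(\cF)\cap Y(\cF')\ne\emptyset$, then
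\[h(\cF\cup\cF')=2-\big(2|Y(\cF)\cap Y(\cF')|-\rho(\cF\cap\cF')\big)\le1.\]
Here the bracket is at least $2$ if $\cF\cap\cF'$ is empty, and at least $h(\cF\cap\cF')$ otherwise. So $\cF\cup\cF'$ is a limb. It follows that the maximal limbs $\cK_1,\dots,\cK_m$ have disjoint sets $Y_i=Y(\cK_i)$. Let $\cO$ consist of the bodies other than $B$ that belong to no limb. They are disjoint from $S$.

The \emph{contraction} $\cH$ is obtained by replacing $S$ with a single vertex $s$ and taking as bodies
\[R_0=(B\setminus S)\cup\{s\},\qquad R_i=Y_i\cup\{s\}\quad(1\le i\le m),\qquad\text{and the members of }\cO.\]
The \emph{piece} $\cG_i$ is the system on $S\cup\{t\}\cup Y_i$ whose bodies are $S\cup\{t\}$ and the members of $\cK_i$.

\begin{lemma}\label{lem:sparse}
The contraction and the pieces are sparse.
\end{lemma}

\begin{proof}
Deleting a vertex that lies in only one body preserves sparsity, as long as that body keeps two vertices. This deals with the pieces.

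Let $\cF'$ consist of at least two bodies of $\cH$, not all in $\cO$. Form $\cF\subseteq\cB$ from $\cF'$ by dropping $R_0$ and replacing each other $R_i$ with $\cK_i$. Note that $\rho(\cK_i)=2|Y_i|-1=2|R_i|-3$. If $R_0\in\cF'$, then $2|V(\cF')|-\rho(\cF')=3+h(\cF)\ge4$. Otherwise
\[2|V(\cF')|-\rho(\cF')=2+h(\cF)+2|V(\cF)\cap(B\setminus S)|.\]
This is less than $4$ only if $\cF$ is a limb, which is impossible since $\cF$ properly contains some $\cK_i$.
\end{proof}

The following lemma reverses the contraction, and is the main step of the proof. A similarity flattens each piece towards a null plane, and the limiting shape is the one that we prescribe on $R_i$.

\begin{lemma}\label{lem:split}
Suppose that Proposition~\ref{prop:model} holds for $\cH$. Let $\alpha_x$, $x\in S$, be distinct reals, and let $u$ be a shape on $R_0$ with $u_s=(1,0)$ and $u_t=(0,1)$. Prescribe any shapes on $\cO$. Suppose that each $\cG_i$ has a good model $z^i$ with
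\[z^i_x=e_1+\alpha_xe_2\quad(x\in S),\qquad z^i_t=e_2,\]
where $(e_1,e_2)$ is a positive basis of a null plane, which may depend on $i$. Then for all small $\eps>0$ the system $\cG$ has a good model $\hat z$ such that:
\begin{enumerate}
\item for some orientation-preserving isomorphism $\ell\colon\R^2\to L_B$, we have $\hat z_x=\ell(1,\eps^2\alpha_x)$ for $x\in S$ and $\hat z_b=\ell(u_b)$ for $b\in B\setminus S$;
\item $\hat z$ is a $\Gamma$-image of $z^i$ on each $S\cup Y_i$, and has the prescribed shapes on $\cO$;
\item for each $w\notin B\cup\bigcup_iY_i$, the numbers $\ip{\hat z_w}{\hat z_x}$ with $x\in S$ have the same sign.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$. For $f_1,f_2,\M_0$ as in (F2) and $y\in Y_i$, write
\[z^i_y=a_ye_1+a'_ye_2+q_y+b'_yf_1+b_yf_2,\qquad q_y\in\M_0.\]
Here $a_y=-\ip{z^i_y}{f_1}$, and $b_y=-\ip{z^i_y}{z^i_t}\ne0$ because $z^i$ is good.

We can choose $f_1,f_2$ so that the ratios $a_y/b_y$ are distinct. Indeed, we may replace $f_1$ by $f_1+q+\frac12\ip qqe_1+\tau e_2$ for any $q\in\M_0$ and $\tau\in\R$, and then adjust $f_2$. These vectors depend polynomially on $(q,\tau)$ and span $e_2^\perp$. So a generic choice works unless $z^i_y/b_y=z^i_{y'}/b_{y'}+\sigma e_2$ for some $y\ne y'$ and $\sigma\in\R$. As both $z^i_y$ and $z^i_{y'}$ are null, this would force $\sigma=0$, and a good model has no parallel vectors.

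Hence $s\mapsto(1,0)$, $y\mapsto(a_y,b_y)$ is a shape on $R_i$. Let $z$ be a good model of $\cH$ with these shapes on the $R_i$, with shape $u$ on $R_0$, and with the prescribed shapes on $\cO$. After rescaling the vectors, $z_b=\ell_0(u_b)$ for $b\in R_0$ with $\ell_0$ orientation-preserving, and
\[z_y=a_yz_s+b_yr_i\qquad(y\in Y_i),\]
where $(z_s,r_i)$ is a positive basis of $L_{R_i}$. As $\cH$ has no triangle, $t$ shares no body with a vertex of $Y_i$. So $L_{R_i}\ne L_{R_0}$, and $\ip{z_t}{r_i}<0$ by (F3). By (F1) there is a similarity $\gamma_i$ that maps $(e_1,e_2,f_2)$ to $(z_s,z_t,r_i)$. It maps the positive basis $(e_1,e_2)$ to a positive basis, so $\gamma_i\in\Gamma$.

Let $D^\eps_i\in\Gamma$ multiply $e_1,e_2,\M_0,f_1,f_2$ by $1,\eps^2,\eps,\eps^2,1$ respectively. Define
\[z^\eps_x=z_s+\eps^2\alpha_xz_t\ \ (x\in S),\qquad z^\eps_b=z_b\ \ (b\in B\setminus S),\qquad z^\eps_y=\gamma_iD^\eps_iz^i_y\ \ (y\in Y_i).\]
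Then $z^\eps=\gamma_iD^\eps_iz^i$ on all of $S\cup Y_i$, and $z^\eps\to z$. Lemma~\ref{lem:glue}, with $\cK_0=\{B\}$, gives a model $\hat z$ of $\cG$ that satisfies (1) and (2).

Consider two vertices in no common body of $\cG$. If both lie in some $S\cup Y_i$, their vectors are not orthogonal, by (2). Otherwise they correspond to distinct vertices in no common body of $\cH$, so their inner product has a non-zero limit as $\eps\to0$. This also proves (3).

Finally, let $\omega$ be a stress of $\hat z$. It vanishes on $\cO$. Extend its restriction to $\cK_i$ to the body $S\cup\{t\}$, using the value $0$ at $t$ and the value $-\sum_{x\in B'\in\cK_i}\omega_{B',x}$ at each $x\in S$. These values sum to zero, by the equations for the bodies of $\cK_i$ and the vertices of $Y_i$. So we obtain a stress of a $\Gamma$-image of $z^i$, which must be zero. Thus $\omega$ vanishes on all bodies other than $B$, and then on $B$ by the vertex equations.
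\end{proof}

\subsection*{The induction.}
We can now construct the models.

\begin{proof}[Proof of Proposition~\ref{prop:model}]
We use induction on the number of vertices, the empty system being trivial.

\medskip
\textbf{Case 1: some body $B$ has at least three vertices.}
Choose $t\in B$ lying in a second body if possible, and put $S=B\setminus\{t\}$. After a rotation and rescaling, the shape prescribed on $B$ is $t\mapsto(0,1)$ and $x\mapsto(1,\alpha_x)$ for $x\in S$.

The contraction has fewer vertices, and so does every piece $\cG_i$. Indeed, if there is a limb, then $t$ lies in a body $B'\ne B$. This body is not contained in $B\cup Y_i$, since otherwise $h(\cK_i\cup\{B'\})\le0$. By induction, each $\cG_i$ has a good model with the prescribed shapes, and after rescaling it has the form required in Lemma~\ref{lem:split}. That lemma gives a good model with the prescribed shapes. For $B$, this is witnessed by the map $(a,b)\mapsto\ell(a,\eps^2b)$.

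\medskip
\textbf{Case 2: the system is a graph $G$.}
By Lemma~\ref{lem:graphs} it suffices to find a stress-free model. By sparsity there is a vertex $v$ of degree at most three, and its neighbours are pairwise non-adjacent.

\begin{claim}\label{cl:sign}
If $v$ has three neighbours $x,y,w$, then $G-v$ has an admissible matrix $X$ with $X_{xy}X_{xw}X_{yw}<0$.
\end{claim}

\begin{proof}
If $G-v+xy$ is sparse, then it has an admissible matrix by induction and Lemma~\ref{lem:graphs}. Perturb it so that $X_{xw}X_{yw}\ne0$, and move $X_{xy}$ slightly away from $0$ in the required direction.

Otherwise some $T\subseteq V\setminus\{v\}$ with $x,y\in T$ and $|T|\ge3$ spans exactly $2|T|-4$ edges of $G$. Take $T$ maximal. Then $w\notin T$, since otherwise $T\cup\{v\}$ would span too many edges. Let $\cG$ be the system on $V\setminus\{v\}$ whose bodies are $T$ and the edges of $G-v$ not inside $T$. It is sparse, since every $U$ with $T\subsetneq U\subseteq V\setminus\{v\}$ spans at most $2|U|-5$ edges. We will build a model of $\cG$ in which $x$ and $y$ are very close, and then open up $T$.

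By induction $G[T]$ has an admissible matrix $Z$. After perturbing it, and possibly changing the sign of row and column $y$, we have $Z_{xy}<0$. Then $Z$ is positive on $\one_x-\one_y$, so it is positive definite on a subspace of codimension two containing this vector. That subspace is the space of linear relations among some vectors $u_b\in\R^2$, $b\in T$, with $u_x=u_y$. Positivity on the space of relations is equivalent to
\begin{equation}\label{eq:pd}
(Z_{ab}+\kappa\,u_a\cdot u_b)_{a,b\in T}\text{ is positive definite for some }\kappa>0.
\end{equation}
This condition on $u$ is open and invariant under $GL_2(\R)$. Fix $t\in T\setminus\{x,y\}$. We may therefore assume that the $u_b$ with $b\ne y$ are pairwise independent, that $u_x=u_y=(1,0)$, and that $u_t=(0,1)$.

We apply Lemma~\ref{lem:split} to $\cG$ with $B=T$, $S=\{x,y\}$, $\alpha_x=0$, $\alpha_y=1$ and the shape given by $u$. To obtain $z^i$, start with a good model of the sparse graph $\cK_i\cup\{xy\}$ on $S\cup Y_i$, which exists by induction. For $b\in Y_i$, at least one of $\ip{z^i_b}{z^i_x}$ and $\ip{z^i_b}{z^i_y}$ is non-zero, as there is no triangle. If $b=w$, both are non-zero. Rescale $z^i_y$ so that the two numbers differ for every $b\in Y_i$, and have the same sign if $b=w$. Setting $z^i_t=z^i_y-z^i_x$ now gives a good model of $\cG_i$. After a reflection if necessary, the basis $(z^i_x,z^i_t)$ is positive.

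We obtain a good model $z$ of $\cG$ with $z_b=\ell(u'_b)$ for $b\in T$, where $u'$ is so close to $u$ that it satisfies \eqref{eq:pd}. By parts (2) and (3) of Lemma~\ref{lem:split},
\begin{equation}\label{eq:same}
\ip{z_x}{z_w}\ip{z_y}{z_w}>0.
\end{equation}
By (F2), there is a linear map $\ell'$ from $\R^2$ onto a null plane with $\ip{\ell(a)}{\ell'(b)}=-a\cdot b$. The matrix in \eqref{eq:pd} for $u'$ is the Gram matrix of linearly independent vectors $q_b$ in the complement $\M_0$ of the two planes. The vectors
\[z^\eps_b=\ell(u'_b)+\eps q_b+\tfrac12\kappa\eps^2\ell'(u'_b)\qquad(b\in T)\]
are linearly independent and have Gram matrix $\eps^2Z$. So they form a stress-free model of $G[T]$, and they tend to $z$.

Lemma~\ref{lem:glue}, applied to the single body $R_0=T$ with $\cK_0=E(G[T])$ and no vertex split, gives a stress-free model $\hat z$ of $G-v$. It has $\ip{\hat z_x}{\hat z_y}<0$, and it satisfies \eqref{eq:same} for small $\eps$. Lemma~\ref{lem:graphs}(1) completes the proof of the claim.
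\end{proof}

By induction and Claim~\ref{cl:sign}, $G-v$ has an admissible matrix whose entries between distinct neighbours of $v$ are non-zero, and have negative product if $v$ has degree three. Realise it by linearly independent vectors, and let $U$ be the span of the vectors of the neighbours of $v$.

There is a null vector $z_v\in U^\perp\setminus U$. This is clear if $v$ has degree at most one. Otherwise the Gram matrix of the neighbours has size two or three, trace zero and negative determinant. So $U$ is non-degenerate with exactly one negative direction, and $U^\perp$ is indefinite and meets $U$ trivially. Adding $z_v$ gives a model of $G$. By \eqref{eq:graphstress} at $v$, every stress vanishes on the edges at $v$, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $G$ be a graph on $n\ge2$ vertices that is not rigid in $\R^2$. Among the families $\cB$ covering its edges as in \eqref{eq:LY}, choose one that minimises $\rho(\cB)$ and then $|\cB|$. This system is sparse, since a subfamily violating sparsity could be replaced by its union. Moreover $\rho(\cB)\le2n-4$, so $V$ is not a body. It follows that some pair $x,y$ lies in no common body. Otherwise two vertices of a body and a vertex outside it would give a triangle.

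Let $z$ be a good model. After rotating $\R^2$ and rescaling, $z_v=(1,\Phi(v),q_v)$ for all $v$. Put $\Psi(v)=(\Phi(v),q_v)/\sqrt2\in\R^{n+3}$. By \eqref{eq:distance},
\[\|\Psi(u)-\Psi(v)\|^2=|\Phi(u)-\Phi(v)|^2-\ip{z_u}{z_v}.\]
So $\Phi$ and $\Psi$ give different distances to $x,y$. For each body $B$ there is an isometric embedding $\iota_B\colon\R\to\R^{n+3}$ with $\iota_B(\Phi(v))=\Psi(v)$ for $v\in B$.

It remains to make $\Phi$ generic. For $\Phi'$ near $\Phi$, consider the equations
\[g_B\big(\iota_B(\Phi'(v))\big)=\Psi'(v)\qquad(v\in B\in\cB),\]
whose unknowns are Euclidean isometries $g_B$ and a map $\Psi'\colon V\to\R^{n+3}$. For $\Phi'=\Phi$ they are solved by the identities and $\Psi$. A functional annihilating the image of the linearisation there is a family of vectors $F_{B,v}\in\R^{n+3}$ with
\[\sum_{B\ni v}F_{B,v}=0,\qquad\sum_{v\in B}F_{B,v}=0,\qquad\sum_{v\in B}\Psi(v)\wedge F_{B,v}=0.\]
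As $z_v=(1,\sqrt2\,\Psi(v))$, the bivectors $z_v\wedge(0,F_{B,v})$ form a stress, so all $F_{B,v}$ vanish. By the implicit function theorem, every $\Phi'$ close enough to $\Phi$ has a solution $\Psi'$ close to $\Psi$. Choose such a $\Phi'$ generic. Then $(G,\Psi')$ is equivalent to $(G,\Phi')$ and gives a different distance to $x,y$. Hence $G$ is not 1-universally rigid.

The bound $|E|\ge2|V|-3$ is the case $\cB=E$ of \eqref{eq:LY}.
\end{proof}

\section{Open problems}\label{sec:open}

\subsection*{The largest dimension of universal rigidity.}
Theorem~\ref{thm:alld} determines the largest $d$ for which $G(n,1/2)$ is $d$-universally rigid only up to a constant factor. By Lemma~\ref{lem:obstructions} it is less than the chromatic number. We do not know whether the two are asymptotically equal.

\subsection*{The minimal density in higher dimensions.}
Starting from $K_{d+1}$ and adding vertices of degree $d+1$ gives $d$-universally rigid graphs with $(d+1)n-\binom{d+2}2$ edges. Is this the minimum, and is every $d$-universally rigid graph rigid in $\R^{d+1}$? Our proof for $d=1$ relies on \eqref{eq:LY}, which has no known analogue in higher dimensions.

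\begin{thebibliography}{99}

\bibitem{AM} N.~Alon and V.~D. Milman. $\lambda_1$, isoperimetric inequalities for graphs, and superconcentrators. \emph{J. Combin. Theory Ser. B} 38 (1985), 73--88.

\bibitem{BPPRS} D.~Barnes, J.~Petr, J.~Portier, B.~Randall Shaw and A.~Sergeev. Reconstructing almost all of a point set in $\R^d$ from randomly revealed pairwise distances. arXiv:2401.01882.

\bibitem{Bol} B.~Bollob\'as. The chromatic number of random graphs. \emph{Combinatorica} 8 (1988), 49--55.

\bibitem{BIK} W.~Burstein, A.~Iosevich and B.~Krause. Fourier ratio and restricted isometry via entropic descent. arXiv:2609.22568.

\bibitem{CZ} Z.~Chen and X.-D. Zhang. The order of the inertia bound for random graphs. arXiv:2611.27000.

\bibitem{CW} H.~Crapo and W.~Whiteley. Statics of frameworks and motions of panel structures, a projective geometric introduction. \emph{Structural Topology} 6 (1982), 43--82.

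\bibitem{Cri} C.~Criscitiello. Question on the threshold for universal rigidity of random graphs (2025), as reported in \cite{GHP}.

\bibitem{DJS} G.~Z. Dantas e Moura, T.~Jord\'an and C.~Silverman. On generic universal rigidity on the line. arXiv:2305.14027.

\bibitem{For} J.~Forster. A linear lower bound on the unbounded error probabilistic communication complexity. \emph{J. Comput. System Sci.} 65 (2002), 612--625.

\bibitem{GHP} O.~Gabsdil, E.~Hirschi and J.~Portier. On sparse universally rigid graphs in $\R$. arXiv preprint, October 2026.

\bibitem{GIMPS} A.~Gir\~ao, F.~Illingworth, L.~Michel, E.~Powierski and A.~Scott. Reconstructing a point set from a random subset of its pairwise distances. \emph{SIAM J. Discrete Math.} 38 (2024), 2709--2720.

\bibitem{HSS} E.~Heiman, G.~Schechtman and A.~Shraibman. Deterministic algorithms for matrix completion. \emph{Random Structures Algorithms} 45 (2014), 306--317.

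\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.

\bibitem{JN} T.~Jord\'an and V.-H. Nguyen. On universally rigid frameworks on the line. \emph{Contrib. Discrete Math.} 10 (2015), 10--21.

\bibitem{KLM} M.~Krivelevich, A.~Lew and P.~Michaeli. Rigidity of expanders and pseudorandom graphs. arXiv:2608.21058.

\bibitem{Kri} J.-L. Krivine. Constantes de Grothendieck et fonctions de type positif sur les sph\`eres. \emph{Adv. Math.} 31 (1979), 16--30.

\bibitem{KW} M.~Kwan and Y.~Wigderson. The inertia bound is far from tight. arXiv:2312.04925.

\bibitem{LNPR} A.~Lew, E.~Nevo, Y.~Peled and O.~E. Raz. Sharp threshold for rigidity of random graphs. \emph{Bull. Lond. Math. Soc.} 55 (2023), 490--501.

\bibitem{LY} L.~Lov\'asz and Y.~Yemini. On generic rigidity in the plane. \emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 91--98.

\bibitem{LPS} A.~Lubotzky, R.~Phillips and P.~Sarnak. Ramanujan graphs. \emph{Combinatorica} 8 (1988), 261--277.

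\bibitem{Luc} T.~{\L}uczak. The chromatic number of random graphs. \emph{Combinatorica} 11 (1991), 45--54.

\bibitem{MNPS} R.~Montgomery, R.~Nenadov, J.~Portier and T.~Szab\'o. Global rigidity of random graphs in $\R$. arXiv:2401.10803.

\end{thebibliography}

\end{document}
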